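\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ii}{\mathbf{i}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\n{\nabla}
\def\d{\partial}
\def\G{\Gamma}
\def\va{\varphi}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}
\addtocounter{footnote}{-1}\endgroup}
\begin{document}

\title{Compact Einstein submanifolds\\ in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every doubly warped Einstein metric on a sphere or on a
product of two spheres is induced by an embedding into Euclidean space
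with codimension two. This includes B\"ohm's infinite families of
inhomogeneous metrics. Conversely, we prove that an Einstein submanifold
of codimension two with positive Ricci curvature and nonconstant
sectional curvature has at most four distinct principal normals, and we
determine the compact ones that have fewer than four. No assumption is
made on the mean curvature or on the normal bundle.
\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject
Classification}: 53C25, 53C40, 53C42.}

Let $f\colon M^n\to\R^{n+2}$, $n\geq4$, be an isometric immersion of a
connected Riemannian manifold. Our standing hypothesis is intrinsic: the
(not normalized) Ricci curvature is a positive constant,
\be
\Ric_M=\lambda>0.\tag{$\ast$}
\ee

This is the borderline situation of the Ricci pinching theorems for
submanifolds. Compact submanifolds of space forms with
$\Ric_M\geq(n-2)(c+H^2)$ were studied by Ejiri \cite{E}, by Xu and Gu
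\cite{XG} and, for arbitrary mean curvature vector, by Dajczer and
Vlachos \cite{DV}. Those that are not topological spheres are Einstein.
Apart from the complex projective plane, they are products of two round
spheres, and so they lie in Euclidean space with codimension two. The
other Einstein products of two spheres are extremal for the weaker bounds
of Ge, Tao and Zhou \cite{GTZ}. It is natural to ask which Einstein
manifolds occur in codimension two when the pinching is dropped altogether.
\vspace{1ex}

In codimension one the answer goes back to Cartan, Thomas and Fialkow
\cite{F}: an Einstein hypersurface of Euclidean space is flat or round.
In higher codimension, Onti \cite{O} treated the case of flat normal
bundle and parallel mean curvature vector. Dajczer, Onti and Vlachos showed
that Einstein submanifolds with flat normal bundle are holonomic
\cite{DOV1}. In codimension two they classified certain warped products,
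either over a surface \cite{DOV2} or under curvature conditions on the
base \cite{DOV3}. To our knowledge, the only compact examples known to
satisfy $(*)$ have constant curvature or are products of two spheres.

There are many more. Let $p,q\geq2$. A smooth metric on $\Sf^{p+q+1}$ or
on $\Sf^{p+1}\times\Sf^q$ is called \emph{doubly warped} if it is
invariant under the standard action of $SO(p+1)\times SO(q+1)$. It has
the form
\be\label{dw}
dt^2+\va(t)^2g_{\Sf^p}+\psi(t)^2g_{\Sf^q},\qquad 0\leq t\leq T,
\ee
with $\va,\psi>0$ on $(0,T)$. At each endpoint one of the two functions
is odd with derivative $\pm1$, and the other is even and positive.

\begin{theorem}\label{thm1}
Let $M^n$ be $\Sf^{p+q+1}$ or $\Sf^{p+1}\times\Sf^q$, $p,q\geq2$, endowed
with a doubly warped Einstein metric. Then $M^n$ admits an isometric
embedding into $\R^{n+2}$.
\end{theorem}

B\"ohm \cite{B} found infinitely many such metrics whenever $p+q\leq8$.
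Hence, \emph{for $5\leq n\leq9$, the sphere $\Sf^n$ has infinitely many
embeddings into $\R^{n+2}$ that induce pairwise nonhomothetic
inhomogeneous Einstein metrics}. The theorem also applies to the examples
of higher dimension in \cite{NW}, \cite{BH} and \cite{W}.

Our second result goes in the opposite direction.

\begin{theorem}\label{thm2}
Let $f\colon M^n\to\R^{n+2}$, $n\geq4$, be an isometric immersion of a
compact manifold that satisfies $(*)$. Then $f$ has flat normal bundle
and one of the following holds:
\begin{itemize}
\item[(i)] The universal cover of $M^n$ is a round sphere, a product of
two round spheres, or one of the manifolds in Theorem \ref{thm1}.
\item[(ii)] On an open dense subset $f$ has exactly four distinct
principal normals. At least two of them are simple, and $f$ is rotational
with respect to each one that is not simple.
\end{itemize}
\end{theorem}

Here $f$ is \emph{rotational} with respect to a principal normal of
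multiplicity $m\geq2$ if it is locally invariant under a group $SO(m+1)$
of rotations of $\R^{n+2}$ whose orbits are the leaves of the
corresponding distribution.
\vspace{1ex}

\noindent\emph{Remarks}: $(i)$ The classification is not complete. We
know no example of case $(ii)$, but we have not been able to exclude it.

\noindent $(ii)$ The bound of four principal normals is a local fact; see
Proposition~\ref{prop}.

\noindent $(iii)$ Local Killing fields of a simply connected analytic
manifold extend globally \cite{N}. Thus, in both cases and for $n\geq5$,
the isometry group of the universal cover acts with cohomogeneity at most
three. For $n\geq6$ its dimension is at least $n(n-2)/4$. By Hsiang
\cite{H}, the isometry group of an exotic sphere of dimension $n\geq40$
has dimension less than $n^2/8+1$. Hence no such sphere satisfies $(*)$ in
codimension two.

\section{The Einstein condition}

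In this section we work locally and assume only $(*)$. Let $\alpha$ be
the second fundamental form of $f$ and let $h=\mathrm{tr}\,\alpha$. If the
normal bundle is flat, each tangent space has an orthonormal basis with
$\alpha(e_i,e_j)=\delta_{ij}\eta_i$. The vectors $\eta_1,\dots,\eta_n$
are the \emph{principal normals}, and $h=\sum_i\eta_i$.

\begin{lemma}\label{circle}
The normal bundle of $f$ is flat. The principal normals lie on the circle
\be\label{C}
\|\eta\|^2-\<h,\eta\>+\lambda=0
\ee
of center $w=h/2$ and radius $R=\sqrt{\|w\|^2-\lambda}>0$, and no two of
them are antipodal.
\end{lemma}

\proof For an orthonormal normal basis $\xi_1,\xi_2$, the Gauss equation
gives
$$
A_h-A_{\xi_1}^2-A_{\xi_2}^2=\lambda I.
$$
So $A_h$ is positive definite, and we may take $\xi_1=h/\|h\|$. The
eigenvalues of $A_{\xi_1}$ are positive with sum $\|h\|$. Since $n\geq3$,
the sum of any two is less than $\|h\|$. Hence $x\mapsto\|h\|x-x^2$ is
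injective on the spectrum of $A_{\xi_1}$, and $A_{\xi_1}$ is a polynomial
in $A_{\xi_2}^2$. The two shape operators therefore commute, so the normal
bundle is flat, and the Gauss equation becomes \eqref{C}. Finally, for
$i\neq j$ we have $\<h-\eta_i-\eta_j,h\>>0$, so $\eta_i+\eta_j\neq2w$. In
particular, $R>0$.\qed

\begin{proposition}\label{prop}
Assume that $M^n$ does not have constant sectional curvature. Then each
point of an open dense subset has a neighborhood where the number $s$ of
distinct principal normals is constant and the following hold:
\vspace{1ex}

\noindent $(i)$ We have $s\leq4$. If $s=4$, then at least two principal
normals are simple.
\vspace{1ex}

\noindent $(ii)$ The immersion is rotational with respect to each
principal normal that is not simple.
\vspace{1ex}

\noindent $(iii)$ If $s\leq3$, then the metric has the form
$dt^2+\va(t)^2g_{\Sf^p}+\psi(t)^2g_{\Sf^q}$ with $p,q\geq1$.
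\end{proposition}

Einstein metrics are real analytic \cite{DK}. So the points where the
sectional curvature is the same on all planes form a nowhere dense set,
which we discard. We also assume that $s$ is constant. By \cite{DOV1},
there are then local coordinates $u_1,\dots,u_n$ in which the metric is
$\sum_iv_i^2du_i^2$ and $\alpha(\d_i,\d_j)=\delta_{ij}v_i^2\eta_i$.

By means of a parallel orthonormal normal frame, we regard $h$ and the
$\eta_i$ as maps into $\R^2$. Set
$$
\G_{ij}=\d_j\log v_i,\quad \beta_{ji}=\d_jv_i/v_j,\quad
D_{ij}=\|\eta_i-\eta_j\|^2,\quad h_j=\d_jh.
$$
For distinct indices, the Codazzi and Gauss equations read
\begin{gather}
\d_j\eta_i=\G_{ij}(\eta_j-\eta_i),\label{cod}\\
\d_k\G_{ij}=\G_{ik}\G_{kj}+\G_{ij}\G_{jk}-\G_{ij}\G_{ik},\label{mix}\\
\d_i\beta_{ij}+\d_j\beta_{ji}+\sum_{k\neq i,j}\beta_{ki}\beta_{kj}
=-v_iv_j\<\eta_i,\eta_j\>.\label{gau}
\end{gather}
Differentiating \eqref{C} and using \eqref{cod}, we get
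\be\label{key}
\G_{ij}D_{ij}=-\<\eta_i,h_j\>,\qquad i\neq j.
\ee
Equation \eqref{cod} also gives, for distinct $i,j,k$,
\be\label{dD}
\d_kD_{ij}=-\G_{ik}(D_{ij}+D_{ik}-D_{jk})-\G_{jk}(D_{ij}+D_{jk}-D_{ik}).
\ee
Systems like \eqref{cod}, \eqref{mix}, \eqref{key} are familiar from the
work of Gibbons and Tsarev \cite{GT}. We do not use that theory, but it
is the model for the proof of Lemma \ref{line}.

Passing to an open dense subset, we may assume that each $h_j$ vanishes
either nowhere or identically. We call the index $j$ \emph{active} in the
first case and \emph{inactive} in the second. If $j$ is inactive, then
\be\label{ina}
\G_{ij}=0\;\text{ whenever }\;\eta_i\neq\eta_j,
\quad\text{and}\quad\d_j\eta_i=0\;\text{ for all }\;i.
\ee
This follows from \eqref{key}, \eqref{cod} and $h=\sum_i\eta_i$.

\begin{lemma}\label{act}
If $j$ is active, then $\d_j\eta_j\neq0$ and $\eta_j$ is simple.
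\end{lemma}

\proof If $\eta_j$ is not simple, then $\d_j\eta_j=0$ by \eqref{cod}. So
it suffices to exclude that $\d_j\eta_j=0$. In that case \eqref{C} gives
$\<\eta_j,h_j\>=0$.

Let $d<n$ be the number of indices $i$ with $\eta_i\neq\eta_j$. Let $P$
be the sum, over these indices, of the orthogonal projections of $\R^2$
onto the lines $\R(\eta_i-\eta_j)$. By \eqref{cod} and \eqref{key},
$$
h_j=\sum_i\d_j\eta_i=Ph_j.
$$
Since $P$ is symmetric with trace $d$, it follows that $d\geq1$ and
$P\eta_j=(d-1)\eta_j$. On the other hand,
$\<h-2\eta_j,\eta_i-\eta_j\>=D_{ij}$, and hence
$$
P(h-2\eta_j)=h-n\eta_j.
$$
Taking the inner product with $\eta_j$ and using \eqref{C}, we find
$$
(d-2)\lambda=(d-n)\|\eta_j\|^2<0.
$$
Thus $d=1$ and $\|\eta_j\|^2=\lambda/(n-1)$. Then $(*)$ shows that
$\<\eta_i,\eta_k\>=\lambda/(n-1)$ for all $i\neq k$. So the sectional
curvature is the same on all planes, which we have excluded.\qed

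\begin{lemma}\label{one}
If at most one index is active, then $s\leq3$.
\end{lemma}

\proof If $a$ and $b$ are inactive and $\eta_a\neq\eta_b$, then
\eqref{gau} and \eqref{ina} give
\be\label{ab}
\<\eta_a,\eta_b\>+\sum_{k\ \mathrm{active}}\G_{ak}\G_{bk}/v_k^2=0.
\ee
If no index is active, the distinct principal normals are nonzero and
pairwise orthogonal, so $s\leq2$.

Suppose that only the index $1$ is active and that $s\geq4$. Take three
inactive indices $a$ with distinct $\eta_a$, and put
$\gamma_a=\G_{a1}/v_1$. By \eqref{ab}, the vectors
$Z_a=(\eta_a,\gamma_a)$ form an orthogonal basis of $\R^2\oplus\R$. Hence
$$
(0,1)=\sum_a\gamma_aZ_a/\|Z_a\|^2.
$$
The inner product with $(h_1,0)$, together with \eqref{key}, gives
$\sum_a\gamma_a^2D_{a1}/\|Z_a\|^2=0$. So all the $\gamma_a$ vanish, which
is absurd.\qed

\begin{lemma}\label{line}
If $s\geq5$, then $h$ takes its values in a straight line of $\R^2$.
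\end{lemma}

\proof By Lemma \ref{one} there are at least two active indices. Let
$j\neq k$ be any two of them, and let $\eta_i\neq\eta_j,\eta_k$. We
differentiate \eqref{key} with respect to $u_k$ and use \eqref{cod},
\eqref{mix} and \eqref{dD}. The result is
\begin{align}\label{hjk}
-\<\eta_i,\d_kh_j\>=\;&\G_{ik}\G_{kj}(D_{ij}-D_{jk})
+\G_{ij}\G_{jk}(D_{ik}-D_{jk})\nonumber\\
&-\G_{ij}\G_{ik}(D_{ij}+D_{ik}-D_{jk}).
\end{align}
We show that the right-hand side is an affine function of $\eta_i$.

At a fixed point of $M^n$, consider the following affine functions of
$\eta\in\R^2$:
$$
U=2R^2-2\<\eta-w,\eta_j-w\>,\quad V=2R^2-2\<\eta-w,\eta_k-w\>,
$$
and $G=U+V-D_{jk}$. Since $\eta_j$ and $\eta_k$ are neither equal nor
antipodal, $U,V,G$ form a basis of the space of affine functions. On the
circle \eqref{C} we have
$$
U=\|\eta-\eta_j\|^2,\quad V=\|\eta-\eta_k\|^2,\quad
G=2\<\eta-\eta_j,\eta-\eta_k\>.
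$$
By the inscribed angle theorem, $G^2=\mu UV$ on the circle for some
number $\mu$. So the polynomial $G^2-\mu UV$ is a nonzero multiple of the
left-hand side of \eqref{C}. Since $\lambda\neq0$, it does not vanish at
the origin.

Write the linear functions $\ell_j=-\<\cdot,h_j\>$ and
$\ell_k=-\<\cdot,h_k\>$ as
$$
\ell_j=aU+bV+cG,\qquad \ell_k=a'U+b'V+c'G.
$$
By \eqref{key} we have $\G_{kj}=a$ and $\G_{jk}=b'$, while $\G_{ij}$ and
$\G_{ik}$ are the values at $\eta_i$ of $\ell_j/U$ and $\ell_k/V$. Thus
the right-hand side of \eqref{hjk} is the value at $\eta_i$ of
$$
-a\ell_k-b'\ell_j+G\Big(ab'-\frac{(bV+cG)(a'U+c'G)}{UV}\Big).
$$
On the circle, this agrees with the affine function
$$
F=-(a+\mu c)\ell_k-b'\ell_j+(ab'-a'b)G-\mu(bc'-b'c)V.
$$
There are at least three distinct choices of $\eta_i$, and they are not
collinear. Hence $F=-\<\cdot,\d_kh_j\>$ on all of $\R^2$, and so $F(0)=0$.

Both $(a,b,c)$ and $(a',b',c')$ are orthogonal to the nonzero vector
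$(U,V,G)(0)$. Their cross product is therefore $\tau\,(U,V,G)(0)$ for some
$\tau$, and
$$
0=F(0)=\tau\,(G^2-\mu UV)(0).
$$
So $\tau=0$. This means that $h_j$ and $h_k$ are proportional, and the
formula for $F$ then shows that $\d_kh_j$ is proportional to them.

Thus the line $\R h_j$ is the same for all active $j$. It is constant
along $u_k$ for each active $k$, as we see by choosing $j\neq k$. It is
also constant along $u_k$ for inactive $k$, because then
$\d_kh_j=\d_jh_k=0$.\qed

\begin{lemma}\label{five}
The case $s\geq5$ does not occur.
\end{lemma}

\proof Suppose that it does. By Lemmas \ref{one} and \ref{line}, we can
choose the normal frame so that $h=(2w_1,2w_2)$, where $w_2$ is constant
and $dw_1$ vanishes nowhere. Write $\eta_i=(x_i,y_i)$.

No $x_i$ vanishes on an open set. Otherwise, $\eta_i$ would be locally
constant there by \eqref{C}, so $i$ would be inactive by Lemma \ref{act}.
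Then \eqref{key} would give $\G_{ij}=\G_{ji}=0$ for all
$\eta_j\neq\eta_i$, and \eqref{gau} would give $\<\eta_i,\eta_j\>=0$. But
a line meets the circle at most twice, so $s\leq3$. Hence we may assume
that no $x_i$ vanishes.
\vspace{1ex}

\noindent\emph{Step 1.} We first rewrite \eqref{gau}. For
$\eta_i\neq\eta_j$, equation \eqref{key} says that
$$
\beta_{ji}=\epsilon_jS_{ij},\quad\text{where}\quad
\epsilon_j=-\frac{2\d_jw_1}{x_jv_j^2},\quad
S_{ij}=\frac{v_iv_jx_ix_j}{D_{ij}}.
$$
Let $k\neq i,j$ be active, and put $a=D_{jk}$, $b=D_{ik}$, $c=D_{ij}$.
From \eqref{cod} and \eqref{key} we get
$\d_k\log|v_ix_i|=-2x_k\d_kw_1/b$. Using also \eqref{dD}, we obtain
\begin{align*}
&\d_k\log|S_{ij}|-\epsilon_kS_{ik}S_{jk}/S_{ij}\\
&\quad=-\frac{2\d_kw_1}{abc}
\big(a(b+c-a)x_i+b(c+a-b)x_j+c(a+b-c)x_k\big).
\end{align*}
The three coefficients in the parentheses are the homogeneous barycentric
coordinates of the circumcenter $w$ of the triangle $\eta_i\eta_j\eta_k$,
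and their sum is $abc/R^2$. So the right-hand side equals
$-2w_1\d_kw_1/R^2$, which does not depend on $i$ or $j$.

Now divide \eqref{gau} by $S_{ij}$. The inactive $k$ contribute nothing to
the sum, by \eqref{ina}. With $Z=\sum_k\epsilon_k\d_k$, we obtain
functions $a_1,\dots,a_n$ such that
\be\label{cob}
\frac{D_{ij}}{x_ix_j}\<\eta_i,\eta_j\>=Z(\log D_{ij})+a_i+a_j
\quad\text{whenever}\quad\eta_i\neq\eta_j.
\ee

\noindent\emph{Step 2.} We eliminate the right-hand side of \eqref{cob}.
Identify $\R^2$ with $\C$ and write $\eta_i=w+Rz_i$ with $|z_i|=1$. Then
$$
D_{ij}=-R^2(z_i-z_j)^2/(z_iz_j).
$$
At a fixed point of $M^n$, define the Laurent polynomials
\begin{gather*}
x(z)=w_1+\frac R2(z+z^{-1}),\qquad y(z)=w_2+\frac R{2\ii}(z-z^{-1}),\\
N(z,z')=\frac{(z-z')^3}{zz'}\big(x(z)x(z')+y(z)y(z')\big).
\end{gather*}
Number the indices so that $z_1,\dots,z_5$ are distinct. Multiplying
\eqref{cob} by $z_i-z_j$, we find complex numbers $b_i,c_i$ such that
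\be\label{cob2}
\frac{N(z_i,z_j)}{x_ix_j}=b_i-b_j+c_iz_j-c_jz_i,\qquad1\leq i,j\leq5.
\ee

Let $L$ be the six-dimensional space spanned by $z^{-2},\dots,z^3$. Then
$N\in\Lambda^2L$ is a skew-symmetric bilinear form on $L^*$. Let
$W\subset L^*$ be the four-dimensional annihilator of $x(z)$ and $zx(z)$,
and let $\ev_z$ denote evaluation at $z$. The functionals
$$
\sum_{i=1}^5\frac{\mu_i}{x_i}\,\ev_{z_i}\quad\text{with}\quad
\sum_i\mu_i=\sum_i\mu_iz_i=0
$$
form a three-dimensional subspace of $W$, on which $N$ vanishes by
\eqref{cob2}. Hence the Pfaffian of $N|_W$ is zero.
\vspace{1ex}

\noindent\emph{Step 3.} We compute this Pfaffian. Let $\omega$ and
$\omega^{-1}$ be the zeros of $x(z)$. Then
$\omega+\omega^{-1}=-2w_1/R$ and $y(\omega)y(\omega^{-1})=\lambda$. Let
$\phi_1,\phi_2\in L^*$ be the coefficients of $z^3$ and of $z^{-2}$. For
$\zeta=\omega^{\pm1}$ we have
\begin{gather*}
N(\phi_1,\ev_\zeta)=-\frac{\ii R}2\,\zeta^{-1}y(\zeta),\qquad
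N(\phi_2,\ev_\zeta)=-\frac{\ii R}2\,\zeta^2y(\zeta),\\
N(\phi_1,\phi_2)=\frac{R^2}2,\qquad
N(\ev_\omega,\ev_{\omega^{-1}})=\lambda(\omega-\omega^{-1})^3.
\end{gather*}
A basis of $W$ is given by $\phi_1$, $\phi_2$, $\ev_\omega$ and
$(\ev_{\omega^{-1}}-\ev_\omega)/(\omega-\omega^{-1})$. If $\omega=\pm1$,
the last functional is replaced by its limit, and the next formula holds
by continuity. In this basis the Pfaffian is
$$
\frac{\lambda R^2}4\cdot
\frac{2(\omega-\omega^{-1})^3-(\omega^3-\omega^{-3})}{\omega-\omega^{-1}}
=\frac\lambda4(4w_1^2-7R^2).
$$
Since $R^2=w_1^2+w_2^2-\lambda$, we conclude that
$3w_1^2=7(\lambda-w_2^2)$ at every point. This contradicts
$dw_1\neq0$.\qed
\vspace{2ex}

\noindent\emph{Proof of Proposition \ref{prop}:} Part $(i)$ follows from
Lemmas \ref{act}, \ref{one} and \ref{five}.

Let $\eta$ be a principal normal whose indices are inactive, and let $E$
be the set of these indices. By Lemma \ref{act}, this includes every
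principal normal that is not simple. By \eqref{ina}, the $v_k$ with
$k\notin E$ do not depend on the $u_i$ with $i\in E$. By \eqref{key} and
\eqref{ina}, for $k\notin E$ the function $\G_{ik}$ is the same for all
$i\in E$, and it depends only on the active coordinates. Hence the metric
is a warped product with fiber coordinates $u_i$, $i\in E$, and its
warping function $\va$ depends only on the active coordinates.

For $i\in E$ and $k\notin E$ we have $\d_k\d_if=(\d_k\log\va)\d_if$. So
$f=\va\,\sigma+g$, where $\sigma$ is defined on the fiber and $g$ on the
base. If $\eta$ has multiplicity $m\geq2$, then the fibers are umbilical
in $\R^{n+2}$, and they are not totally geodesic because $\eta\neq0$.
After changing $g$, we may assume that $\sigma$ parametrizes part of a
round sphere centered at the origin of a subspace $\R^{m+1}$. Then
$\<\d_kf,\d_if\>=0$ gives $\d_kg\perp\R^{m+1}$. This proves $(ii)$.

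Finally, let $s\leq3$. A principal normal of multiplicity at least $n-1$
would make the sectional curvature constant, by $(*)$. So there are three
possibilities.
\begin{itemize}
\item No index is active. Then $s=2$ and the metric is a product of two
round spheres.
\item One index is active. Then $s=3$, and the above gives the form in
$(iii)$.
\item Two indices are active. Then the metric is
$L^2\times_\psi\Sf^{n-2}$, and $(*)$ says that the Hessian of $\psi$ is a
multiple of the metric of $L^2$. Where $\psi$ is locally constant, $L^2$
has curvature $\lambda$. Where $d\psi\neq0$, we have $\psi=\psi(t)$ and
the metric of $L^2$ is $dt^2+\psi'^2du^2$ \cite[9.116, 9.117]{Be}.
\end{itemize}
In each case the metric is as in $(iii)$.\qed

\section{The proof of Theorem \ref{thm1}}

For the metric \eqref{dw}, the sectional curvatures of the planes tangent
to $\Sf^p$, of the planes tangent to $\Sf^q$, and of the mixed planes are
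$$
K_1=\frac{1-\va'^2}{\va^2},\qquad K_2=\frac{1-\psi'^2}{\psi^2},\qquad
K_0=-\frac{\va'\psi'}{\va\psi}.
$$
These functions are smooth on $[0,T]$ and even at the endpoints. The
Einstein equations are
\begin{align}
-p\va''/\va-q\psi''/\psi&=\lambda,\label{E0}\\
-\va''/\va+(p-1)K_1+qK_0&=\lambda,\label{E1}\\
-\psi''/\psi+(q-1)K_2+pK_0&=\lambda.\label{E2}
\end{align}
Since $M^n$ carries Killing fields that are not parallel, Bochner's
theorem gives $\lambda>0$. We normalize $\lambda=n-1=p+q$.

The next lemma rests on a Bochner argument that is known for warped
product Einstein metrics; compare Case, Shu and Wei \cite{CSW}.

\begin{lemma}\label{boch}
If the metric is not round, then $K_1K_2>1$ and $K_0<1$ on $[0,T]$.
\end{lemma}

\proof The part of $M^n$ where $\va>0$ is a warped product
$B^{q+1}\times_\va\Sf^p$ with $B$ connected. On $B$, the Einstein
equations read
$$
\Ric_B=\lambda g_B+\frac p\va\,\mathrm{Hess}\,\va,\qquad
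\va\Delta\va=(p-1)(1-\|\n\va\|^2)-\lambda\va^2.
$$
Set
$$
u=1-\|\n\va\|^2-\va^2=\va^2(K_1-1),\qquad
S=\mathrm{Hess}\,\va+\va g_B.
$$
Then $\mathrm{tr}\,S=(p-1)u/\va$ and $\n u=-2S\n\va$. Bochner's formula
for $\va$ becomes
$$
\Delta u+\frac{p-2}\va\<\n\va,\n u\>
-2(p-1)\Big(1+\frac{\|\n\va\|^2}{\va^2}\Big)u=-2\|S\|^2.
$$
The function $u$ tends to zero where $\va$ does. By the maximum principle,
either $u>0$ on $B$ or $u$ vanishes identically.

In the second case $S=0$, so $K_1=K_0=-\va''/\va=1$. Then \eqref{E0} and
\eqref{E2} show that the metric is round. Thus $K_1\geq1$, with strict
inequality where $\va>0$. In the same way $K_2\geq1$, with strict
inequality where $\psi>0$. Hence $K_1K_2>1$. Finally,
\eqref{E0}--\eqref{E2} imply
$$
p(p-1)(K_1-1)+q(q-1)(K_2-1)+2pq(K_0-1)=0,
$$
and so $K_0<1$.\qed
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{thm1}:} We may assume that the metric
is not round. We claim that
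\be\label{gram}
K_1K_2>K_0^2\quad\text{on}\quad[0,T].
\ee
By Lemma \ref{boch}, this holds wherever $K_0\geq0$.

Consider an endpoint where $K_0<0$, and say that $\va$ vanishes there.
Then $-\va''/\va$ and $-\psi''/\psi$ have limits $K_1$ and $K_0$, so
\eqref{E1} and \eqref{E2} give
$$
pK_1=\lambda-qK_0,\qquad(q-1)K_2=\lambda-(p+1)K_0.
$$
Hence $K_1K_2>\frac{q(p+1)}{p(q-1)}K_0^2>K_0^2$.

For the interior points, observe that
\be\label{def}
1-\va'^2-\psi'^2=\va^2\psi^2(K_1K_2-K_0^2).
\ee
The function $\Phi=\va^{2p-2}\psi^{2q-2}(1-\va'^2-\psi'^2)$ vanishes at
both endpoints. From \eqref{E1} and \eqref{E2} we obtain
$$
\Phi'=2\va^{2p-2}\psi^{2q-2}(\lambda-K_0)(\va\va'+\psi\psi').
$$
If \eqref{gram} fails in $(0,T)$, then $\Phi$ has a nonpositive minimum at
an interior point. Since $K_0<1<\lambda$, we have $\va\va'+\psi\psi'=0$ at
that point, and so $K_0=\va'^2/\psi^2\geq0$. But then \eqref{gram} holds
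there and $\Phi>0$. This contradiction proves the claim.

Now define
$$
\chi(t)=\int_0^t\va\psi\sqrt{K_1K_2-K_0^2}\,ds
$$
and let $f\colon M^n\to\R^{p+1}\times\R^{q+1}\times\R=\R^{n+2}$ be given by
$$
f(t,x,y)=(\va(t)x,\psi(t)y,\chi(t)),\qquad x\in\Sf^p,\;y\in\Sf^q.
$$
By \eqref{gram}, the square root is smooth and even at both endpoints,
while $\va\psi$ is odd there. So $\chi$ is even at the endpoints, and $f$
is smooth on all of $M^n$. It is isometric by \eqref{def}, and it is
injective because $\chi$ is strictly increasing.\qed

\section{The proof of Theorem \ref{thm2}}

The normal bundle is flat by Lemma \ref{circle}. Assume that the sectional
curvature is not constant and that $(ii)$ does not hold. We normalize
$\lambda=n-1$. The universal cover $\tilde M$ is compact and analytic. By
Proposition \ref{prop}, it contains an open subset where the metric is
$$
dt^2+\va(t)^2g_{\Sf^p}+\psi(t)^2g_{\Sf^q},\qquad1\leq p\leq q,\quad q\geq2.
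$$
We use that two complete, simply connected, analytic Riemannian manifolds
with isometric open subsets are isometric \cite[Chapter VI, \S6]{KN}.

Extend one of the $t$-lines to a geodesic $\gamma\colon\R\to\tilde M$. The
neighboring $t$-lines produce Jacobi fields along $\gamma$ that equal
$\va$ or $\psi$ times a parallel unit field. Hence $\va$ and $\psi$ extend
to analytic functions on $\R$, and \eqref{E0}--\eqref{E2} persist. By
analyticity, $K_0$, $K_2$ and, if $p\geq2$, also $K_1$ are the sectional
curvatures of planes that are parallel along $\gamma$. So they are bounded
on $\R$.

The argument now depends on $p$.
\vspace{1ex}

\noindent\emph{Case $p\geq2$}. By \eqref{E0}, the function
$\theta=p\va'/\va+q\psi'/\psi$ satisfies
$\theta'\leq-\lambda-\theta^2/(n-1)$. So the maximal interval on which
$\va$ and $\psi$ stay positive is bounded, and we take it to be $(0,T)$.

Say that $\va(0)=0$. Since $K_1$ and $K_0$ are bounded, we have
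$\va'(0)=1$ and $\psi'(0)=0$. Since $K_2$ is bounded, $\psi(0)\neq0$.
Write
$$
\va=t+\sum_{k\geq1}a_kt^{k+1},\qquad\psi=b_0+\sum_{k\geq2}b_kt^k.
$$
The terms of order $t^{k-2}$ in \eqref{E2} and \eqref{E0} determine
$k(k-1+p)b_k$ and then $pk(k+1)a_k$ from the earlier coefficients. Thus
$b_0$ determines the solution. The pair $(-\va(-t),\psi(-t))$ is a
solution with the same $b_0$, so $\va$ is odd and $\psi$ is even.

The same argument applies at $T$. Hence $\va$ and $\psi$ define a doubly
warped Einstein metric on a sphere or on a product of two spheres, and
$\tilde M$ is isometric to that manifold.
\vspace{1ex}

\noindent\emph{Case $p=1$}. Equations \eqref{E0} and \eqref{E1} give
$(\psi'/\va)'=0$. If $\psi$ is constant, then $\tilde M$ is a product of
round spheres $\Sf^2\times\Sf^{n-2}$. We show that nothing else can occur.

If $\psi$ is not constant, we can choose the local coordinate $u$ on the
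one-dimensional factor so that $\va=\psi'$. Then \eqref{E2} integrates to
$$
\psi'^2=1-\psi^2-\mu\psi^{3-n},
$$
where $\mu\neq0$ because the curvature is not constant. Since
$K_2=1+\mu\psi^{1-n}$ is bounded, $\psi$ is positive on $\R$. If $\mu<0$,
then $\psi''<-\psi$, which is impossible for a positive function on $\R$.
So $\mu>0$, and $\psi$ oscillates between the two positive zeros
$r_-<r_+$ of the right-hand side. At the points where $\psi=r_\pm$ we have
$$
\psi''=\frac{n-3}{2r_\pm}-\frac{n-1}2\,r_\pm.
$$

The Killing field $\d_u$ extends to $\tilde M$ by \cite{N}. Along
$\gamma$, its length is $|\psi'|$ and its covariant derivative generates
the rotation of a $2$-plane with speed $|\psi''|$. So it vanishes where
$\psi=r_\pm$, and at each of these points we read off that its flow has
least period $2\pi/|\psi''|$. The two values of $\psi''$ are therefore
opposite, that is, $r_-r_+=(n-3)/(n-1)$. Write
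$r_\pm=\sqrt{r_-r_+}\,e^{\pm\tau}$ with $\tau>0$. Since
$r_\pm^{n-3}-r_\pm^{n-1}=\mu$, we obtain
$$
\frac{\sinh((n-3)\tau)}{n-3}=\frac{\sinh((n-1)\tau)}{n-1}.
$$
This is impossible, because $(\sinh x)/x$ is strictly increasing for
$x>0$.\qed

\end{document}
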